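# A short proof that order-invariant MSO is stronger than counting MSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganzow and Rubin proved that order-invariant monadic second-order logic is strictly more expressive than counting monadic second-order logic on finite structures. We give a short, self-contained proof that works directly on simple graphs. The lower bound is one induction on formulas, with one use of the pigeonhole principle. It needs no games and no composition theorem.

## 1. Introduction

All structures are finite. *Counting MSO* (CMSO) extends monadic second-order logic (MSO) by atoms $C_q(X)$ for $q\ge1$, meaning that $q$ divides $|X|$. We call $q$ the *modulus* of the atom. These atoms also express modulo-counting quantifiers, since $\exists^{(q)}x\,\theta$ is equivalent to $\exists X\,(C_q(X)\wedge\forall x\,(x\in X\leftrightarrow\theta))$.

An MSO sentence with an extra symbol $<$ is *order-invariant* if, on every finite structure, its truth value is the same for all linear orders $<$ of the universe.

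**Known results.** Courcelle [1] showed that order-invariant MSO and CMSO are equally expressive on forests, and conjectured that they differ on general graphs. They also coincide on graphs of bounded tree-width and on planar graphs [2]. Ganzow and Rubin [4] proved the separation. Their example is the class of $k\times n$ grids with $k\mid n$, each presented by the two equivalence relations "same row" and "same column". They indicate the passage to graphs in a closing remark.

Theirs is the simplest proof we know of. Its lower bound uses:

- an Ehrenfeucht–Fraïssé game characterising CMSO;
- a composition lemma for disjoint unions;
- a passage to auxiliary coloured grids;
- a lemma matching two partitions up to a threshold and a modulus;
- an inductive winning strategy that combines these tools.

Its upper bound reconstructs the grid edges from the order and follows a diagonal path.

**This note.** For $k,n\ge1$, let $S_{k,n}$ be the complete bipartite graph $K_{k,n}$ with every edge subdivided once. Its vertex set is $A\sqcup B\sqcup(A\times B)$, where $|A|=k$ and $|B|=n$, and its edges join each $(a,b)$ to $a$ and to $b$. Let $\mathcal D$ be the class of graphs isomorphic to some $S_{k,n}$ with $k\mid n$.

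> **Theorem.** Every CMSO sentence is equivalent to an order-invariant MSO sentence. The class $\mathcal D$ is definable in order-invariant MSO but not in CMSO. Hence order-invariant MSO is strictly more expressive than CMSO, already on simple graphs.

What is new is the proof, which rests on two simplifications.

1. We compare only structures that differ by exactly $m$ copies of a single marked column. This relation reproduces itself under a set quantifier while all other columns stay untouched. So there are no partitions to match and no strategies to compose, and one short lemma replaces the five ingredients above.
2. Rows and columns are represented by vertices, so a linear order arranges them directly into two cycles. Divisibility says that one cycle maps homomorphically to the other. This observation proves both positive assertions of the theorem, and no further encoding into graphs is needed.

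The use of divisibility, and the sorting of columns by how a set meets them, come from [4]. Deleting repeated parts of a structure is also a familiar technique in model checking: see Gajarský and Hliněný [3, Theorem 3.5] for CMSO on trees, and Lampis and Mitsou [5] for MSO on graphs. No result of these papers is used below.

## 2. What an order can express

For an element $x$ of a finite linearly ordered set $X$, let $x^+$ be its *cyclic successor*: the next element of $X$, or the first element if $x$ is the last. For $x,y\in X$, the relation $y=x^+$ is defined by the first-order formula
$$\bigl(x<y\wedge\neg\exists z{\in}X\;(x<z<y)\bigr)\ \vee\ \forall z{\in}X\;(y\le z\le x).$$
Whatever the order is,
$$q\text{ divides }|X|\iff\text{some }f\colon X\to\mathbb Z/q\text{ satisfies }f(x^+)=f(x)+1\text{ for all }x\in X.\tag{$*$}$$
This is trivial for empty $X$. Otherwise, given $f$, going once around $X$ yields $f(x)=f(x)+|X|$, so $q$ divides $|X|$. Conversely, if $q$ divides $|X|$, send the $i$-th element to $i \bmod q$.

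**CMSO is contained in order-invariant MSO.** For fixed $q$, the right side of $(*)$ is expressible in MSO by quantifying over the $q$ fibres of $f$. Substitute this formula for each atom $C_q(X)$ of a CMSO sentence. Under every order, the result has the same truth value as the original sentence.

**$\mathcal D$ is definable in order-invariant MSO.** Let $\mathrm{sub}(A,B)$ be the first-order formula stating that:

- the edge relation $E$ is symmetric, and $A,B$ are disjoint and nonempty;
- every edge has exactly one end in $A\cup B$;
- every vertex outside $A\cup B$ has exactly one neighbour in $A$ and exactly one in $B$;
- any $a\in A$ and $b\in B$ have exactly one common neighbour.

It holds exactly when the structure is a copy of $S_{|A|,|B|}$ with sides $A$ and $B$. Sets $F$ of subdivision vertices then encode arbitrary relations between $A$ and $B$. Write "$f(b)=a$" for $\exists z{\in}F\,(E(z,a)\wedge E(z,b))$, and consider the sentence
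$$\exists A\,\exists B\,\exists F\ \Bigl[\mathrm{sub}(A,B)\ \wedge\ \forall b{\in}B\;\exists!a{\in}A\;\bigl(f(b)=a\bigr)\ \wedge\ \forall b{\in}B\;\bigl(f(b^+)=f(b)^+\bigr)\Bigr].$$
Here the cyclic successors are taken in $B$ and in $A$, respectively.

The set $A$ with its cyclic successor is a copy of $\mathbb Z/|A|$ with the map $x\mapsto x+1$. By $(*)$, a suitable $F$ exists exactly when $|A|$ divides $|B|$. So on every finite $\{E\}$-structure, and under every order, the sentence holds if and only if the structure is in $\mathcal D$.

## 3. What counting cannot express

We use the standard syntax with set variables only (cf. [6]). Formulas are built with $\neg$, $\vee$ and $\exists Y$ from the atoms
$$X\subseteq Y,\qquad E(X,Y),\qquad C_q(X),$$
where $E(X,Y)$ says that some vertex of $X$ is adjacent to some vertex of $Y$. This loses nothing: elements can be represented by singletons, and a set is a singleton if and only if it has exactly one proper subset.

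Fix $k,m\ge1$ and the side $A$ of size $k$, and let $n$ vary. The *column* of $b\in B$ is the set $\{b\}\cup(A\times\{b\})$ of $k+1$ vertices. Any two columns are identified by $b\mapsto b'$ and $(a,b)\mapsto(a,b')$. Every permutation of the columns is an automorphism fixing $A$ pointwise.

A *marked graph* is a tuple $G=(S_{k,n},X_1,\dots,X_s)$, where the $X_i$ are vertex sets. The *pattern* of a column records which of its $k+1$ vertices lie in which $X_i$. We regard marked graphs up to renaming of columns. Thus $G$ is determined by the sets $X_i\cap A$ and the number of columns of each pattern.

Write $G\sim_t G'$ if one of $G,G'$ is obtained from the other by **adding $m$ columns of a single pattern that already occurs at least $t$ times**. This relation is symmetric.

> **Lemma.** For every CMSO formula $\varphi(X_1,\dots,X_s)$ whose moduli divide $m$, there is a $t\ge1$ such that $G\sim_tG'$ implies $G\models\varphi\iff G'\models\varphi$.

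*Proof.* We use induction on $\varphi$.

*Atoms.* Take $t=1$. Adding $m$ columns of one pattern changes each $|X_i|$ by a multiple of $m$, so counting atoms keep their truth values. The smaller marked graph is contained in the larger. The larger maps to the smaller by folding the new columns onto an old column of the same pattern. Both maps preserve edges, and both preserve membership and non-membership in each $X_i$. Hence a vertex of $X_i\setminus X_j$, or an edge between $X_i$ and $X_j$, exists in one graph if and only if it exists in the other.

*Connectives.* For a negation, keep $t$. For a disjunction, take the larger of the two values.

*Quantifier.* Let $\varphi=\exists Y\,\psi$, and let $t$ work for $\psi(X_1,\dots,X_s,Y)$. We show that
$$T=2^{k+1}(t+m)$$
works for $\varphi$. Suppose that $G\sim_TG'$, with $\alpha$ the pattern concerned, and that $(G,Y)\models\psi$.

There are at least $T$ columns of pattern $\alpha$ in $G$, and $Y$ can meet a column in only $2^{k+1}$ ways. So at least $t+m$ of these columns have the same pattern $\beta$ in $(G,Y)$. If $G'$ is larger than $G$, add $m$ columns of pattern $\beta$ to $(G,Y)$. If it is smaller, delete $m$ such columns, which leaves at least $t$.

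In both cases the result has the form $(G',Y')$, and $(G,Y)\sim_t(G',Y')$. By induction $(G',Y')\models\psi$, so $G'\models\varphi$. The converse follows by symmetry. ∎

**$\mathcal D$ is not definable in CMSO.** Let $\varphi$ be any CMSO sentence, and let $m\ge1$ be a common multiple of its moduli. Put $k=m+1$, take $t$ from the Lemma, and put $n=kt$. When there are no marked sets, all columns have the same pattern. Hence $S_{k,n}\sim_tS_{k,n+m}$, and $\varphi$ has the same truth value on these two graphs.

The first graph is in $\mathcal D$. The second is not, because $k\nmid n+m$ and $n+m>k$, so neither side size divides the other. (The unordered pair of side sizes is an isomorphism invariant: $S_{u,v}$ has $2uv$ edges and $u+v+uv$ vertices, and these numbers determine $uv$ and $u+v$.) So $\varphi$ does not define $\mathcal D$, and the Theorem is proved. ∎

## 4. Two remarks

**The original example.** The Lemma and its proof apply equally to the grids of [4]. There a column has $k$ elements, and nothing lies outside the columns. Permuting columns and folding one column onto another both preserve "same row" and "same column". So the same argument reproves the lower bound for Ganzow and Rubin's own class.

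**Edge quantifiers do not help.** The class $\mathcal D$ remains undefinable if CMSO may also quantify over sets of edges and count them. Treat edges as elements, replace adjacency by incidence, and include in each column its $2k$ incident edges. The only change in the proof is that $2^{k+1}$ becomes $2^{3k+1}$.
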